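# RSK keys and corner ranks: non-symmetric Cauchy identities beyond Ferrers shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is known that the keys of the two RSK tableaux of a matrix decide whether a corner submatrix vanishes. We prove that they determine the length of the longest antidiagonal in every corner submatrix, by a closed formula. For left keys, we show that no further information about the support can be recovered. This extends the restricted RSK correspondence, the non-symmetric Cauchy identities and the associated Howe duality from Ferrers shapes to all matrix Schubert varieties. We also disprove the conjecture of Khoroshkin and Makedonskyi that the coefficients in the alternating Cauchy identity of a Ferrers shape lie in $\{0,\pm1\}$: every integer occurs.

## 1. Introduction

### 1.1 Previous results

Let $D\subseteq[m]\times[n]$. The basic problem is to describe the RSK image of the matrices supported on $D$, and thereby to expand $\prod_{(i,j)\in D}(1-x_iy_j)^{-1}$ in Demazure characters and atoms.

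Lascoux [L] solved it for staircases; see also [CK, LP]. Azenhas and Emami [AE] treated truncated staircases. Azenhas, Gobet and Lecouvey [AGL] described the image for truncated and augmented staircases using Demazure crystals, and deduced laws of last passage times. The strongest subsequent results are as follows.

* Feigin, Khoroshkin and Makedonskyi [FKM] gave an explicit atom-times-key expansion for every Ferrers shape.
* Khoroshkin and Makedonskyi [KhM] proved a Howe duality and a key-times-key expansion for every Ferrers shape. The coefficients are values of the Möbius function of a poset $\mathsf{DL}(\lambda)$. They proved that this poset is shellable for regular $\lambda$, and conjectured that its Möbius function takes values in $\{0,\pm1\}$ for all $\lambda$.
* Pena [Pe] described the RSK image for every skew Ferrers shape by inequalities between keys.

All these results concern the vanishing of corner submatrices, which is the rank zero case of Theorem 1 below.

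### 1.2 Notation

Let $A\in\mathbb N^{m\times n}$, with row sums $\operatorname{row}A$ and column sums $\operatorname{col}A$. The *word* of $A$ is the concatenation of $1^{A_{1j}}2^{A_{2j}}\cdots m^{A_{mj}}$ for $j=1,\dots,n$. Row insertion of this word gives a tableau $P$, and $Q$ records the indices $j$. Their common shape is $\lambda$, with column lengths $\lambda'_c$ (zero for $c>\lambda_1$). The conventions of the papers above differ from ours by the usual symmetries of RSK.

An *antidiagonal* is a set of cells $(i_1,j_1),\dots,(i_k,j_k)$ with $i_1>\dots>i_k$ and $j_1<\dots<j_k$. Antidiagonals in the support of $A$ correspond to strictly decreasing subwords of its word. For $0\le p\le m$ and $0\le q\le n$, define the *corner ranks*:

* $r_A(p,q)$ is the largest size of an antidiagonal in $\operatorname{supp}A\cap([p]\times[q])$;
* $s_A(p,q)$ is the largest size of an antidiagonal in $\operatorname{supp}A\cap((p,m]\times(q,n])$.

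Write $k_-(T)$ and $k_+(T)$ for the contents of the left and right keys of a tableau $T$ (see §2.1). They are rearrangements of the shape of $T$, padded with zeros. For a vector $\mu$ and $c\ge1$, put
$$\mu[p,c]=\#\{i\le p:\mu_i\ge c\}.$$
The Bruhat order on rearrangements of $\lambda$ is given by $\mu\le\eta$ if and only if $\mu[p,c]\ge\eta[p,c]$ for all $p,c$. The opposite Demazure atoms and opposite key polynomials are
$$a^\mu(x)=\sum_{k_-(T)=\mu}x^T,\qquad \kappa^\mu(x)=\sum_{\eta\ge\mu}a^\eta(x).$$
They are the usual ones with the index and the variables reversed. Each family is a basis of the polynomial ring.

### 1.3 New results

**Theorem 1 (corner rank formula).** *Let $A\in\mathbb N^{m\times n}$ have RSK tableaux $P,Q$ of shape $\lambda$. Put $\mu=k_-(P)$, $\nu=k_-(Q)$, $\hat\mu=k_+(P)$ and $\hat\nu=k_+(Q)$. Then for all $p,q$,*
$$r_A(p,q)=\max_{c\ge1}\big(\mu[p,c]+\nu[q,c]-\lambda'_c\big),\tag{1}$$
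$$s_A(p,q)=\max_{c\ge1}\big(\lambda'_c-\hat\mu[p,c]-\hat\nu[q,c]\big).\tag{2}$$

We denote the right side of (1) by $R_{\mu,\nu}(p,q)$.

Theorem 1 gives the RSK image of any set of matrices defined by conditions on $r_A$ and $s_A$. Requiring some of these numbers to vanish gives the Ferrers and skew Ferrers shapes of [AGL, Pe]. For instance, when $m=n$, the conditions $r_A(p,n-p)=0$ for all $p$ become Lascoux's condition $\mu\ge(\nu_n,\dots,\nu_1)$.

*Example.* For
$$A=\begin{pmatrix}1&0&1\\0&1&1\\1&1&0\end{pmatrix}$$
both tableaux have rows $112,\,23,\,3$. Here $\mu=\nu=(3,1,2)$ and $\hat\mu=\hat\nu=(1,3,2)$. The formulas give $r_A(2,2)=\max(1,0,1,0)=1$ and $s_A(1,1)=\max(1,2,1,0)=2$.

**Theorem 2 (optimality).** *A function of $A\in\mathbb N^{m\times n}$ is determined by $r_A$ if and only if it is determined by $\operatorname{supp}A$ and is also determined by the pair $(k_-(P),k_-(Q))$.*

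Now let $w\subseteq[m]\times[n]$ be a partial permutation, that is, a set of non-attacking rooks. Put $\rho_w(p,q)=|w\cap([p]\times[q])|$. The *matrix Schubert variety* $X_w$ consists of the complex matrices whose northwest $p\times q$ submatrix has rank at most $\rho_w(p,q)$ for all $p,q$. These varieties are the orbit closures for the action $M\mapsto bMb'^{\mathsf T}$ of the lower triangular groups $B^-_m\times B^-_n$. Put
$$\mathcal M_w=\{A\in\mathbb N^{m\times n}:r_A\le\rho_w\},\qquad \mathcal H_w=\sum_{A\in\mathcal M_w}x^{\operatorname{row}A}y^{\operatorname{col}A}.$$

By Knutson and Miller [KnM; MS, Ch. 15–16], the monomials $z^A$ with $A\in\mathcal M_w$ form a basis of $\mathbb C[X_w]$. Moreover,
$$\mathcal H_w=\frac{\mathfrak G_w(x,y)}{\prod_{i,j}(1-x_iy_j)},$$
where $\mathfrak G_w$ is the double Grothendieck polynomial, normalized by $\mathfrak G_{w_0}=\prod_{i+j\le n}(1-x_iy_j)$ for the longest element $w_0\in S_n$.

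The matrices supported on a southeast Ferrers shape $D$ form a variety $X_w$ that is a linear space. In that case $\mathcal M_w=\mathbb N^D$, and $\mathcal H_w$ is the Cauchy kernel of $D$.

Let $\mathcal Z_w(\lambda)$ be the set of matrices $Z$ supported on $w$ whose nonzero entries are the parts of $\lambda$ and which satisfy
$$Z_{ij}\ge Z_{i'j'}\quad\text{for all rooks }(i,j),(i',j')\text{ with }i<i',\ j<j'.$$
Order this set by the Bruhat order on $\operatorname{row}Z$, and write $\operatorname{Mob}$ for its Möbius function. For Ferrers shapes these are the arrays $\mathsf{DL}(\lambda)$ of [FKM, KhM], up to a symmetry of the rectangle.

Call $\mu\in\mathbb N^m$ *admissible* if $\mu[p,1]\le\rho_w(p,n)$ for all $p$. For an admissible rearrangement $\mu$ of $\lambda$, define $w\star\mu\in\mathbb N^n$ by
$$(w\star\mu)[q,c]=\min_{0\le p\le m}\big(\rho_w(p,q)+\lambda'_c-\mu[p,c]\big).\tag{3}$$
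Lemma 7 shows that this defines a rearrangement of $\lambda$.

**Theorem 3.** *Let $w$ be any partial permutation.*

*(a) RSK restricts to a bijection*
$$\mathcal M_w\longrightarrow\bigsqcup_{\mu\text{ admissible}}\{P:k_-(P)=\mu\}\times\{Q:k_-(Q)\ge w\star\mu\}.$$

*(b) We have*
$$\mathcal H_w=\sum_{\mu\text{ admissible}}a^\mu(x)\,\kappa^{w\star\mu}(y)=\sum_\lambda\ \sum_{Z\le Z'\text{ in }\mathcal Z_w(\lambda)}\operatorname{Mob}(Z,Z')\,\kappa^{\operatorname{row}Z'}(x)\,\kappa^{\operatorname{col}Z}(y).$$

*(c) The dual of $\mathbb C[X_w]_d$ has a filtration by $B_m^-\times B_n^-$-modules, indexed by the partitions $\lambda$ of $d$ with at most $\min(m,n)$ parts, whose quotients are*
$$\sum_{Z\in\mathcal Z_w(\lambda)}D^{\operatorname{row}Z}\otimes D^{\operatorname{col}Z}\ \subseteq\ V^m_\lambda\otimes V^n_\lambda .$$
*Here $V^m_\lambda$ is the irreducible $GL_m$-module of highest weight $\lambda$, and $D^\mu$ is the $B^-$-module generated by an extremal vector of weight $\mu$.*

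For linear $X_w$, these statements specialize to the Ferrers results in §1.1. Parts (b) and (c) also have a geometric antecedent in the work of Brion and Polo [BP] on Borel double coset closures in groups and their compactifications. Here they follow from the bijection (a). Price, Stelzer and Yong [PSY] studied RSK on $\mathcal M_w$ for a different purpose, the decomposition under Levi subgroups.

**Theorem 4.** *For every nonempty finite simplicial complex $\Delta$, there are a Ferrers shape with partial permutation $w$, a partition $\lambda$, an open interval $\mathcal I$ of $\mathcal Z_w(\lambda)$ and an integer $e$ such that*
$$\widetilde H_k(\mathcal I;\mathbb Z)\cong\widetilde H^{\,e-k}(\Delta;\mathbb Z)\quad\text{for all }k.$$
*Every integer occurs as the coefficient of some $\kappa^\mu(x)\kappa^\nu(y)$ in the Cauchy kernel of a Ferrers shape. The coefficient $2$ occurs for the staircase of size $20$ with three cells added. The posets $\mathsf{DL}(\lambda)$ are not shellable in general.*

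In particular, the Möbius function conjecture of [KhM] is false.

## 2. Proof of Theorem 1

### 2.1 Keys

We use the following standard facts [LS; F, §A.5; W]. A *column word* is a strictly decreasing word, identified with its set of letters. Let $T$ be a tableau of shape $\lambda$, with columns $C_1,C_2,\dots$

**(K1)** For each ordering of the nonzero column lengths of $T$, exactly one product of column words with those successive lengths is Knuth equivalent to $T$. We call it a *frank factorization*. Its first factor depends only on the length of that factor. When the length is $\lambda'_c$, it is the $c$-th column $K_c(T)$ of the left key. Last factors give the right key in the same way. The sets $K_c(T)$ are nested, and $K_c(T)=\{i:k_-(T)_i\ge c\}$.

**(K2)** Suppose that columns $C,D$, in this order, form a tableau. Take the letters of $D$ from largest to smallest, and match each with the largest unmatched letter of $C$ not exceeding it. Let $\phi_C(D)\subseteq C$ be the set of matched letters. This is the left column obtained by exchanging the two column lengths by jeu de taquin, and
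$$K_c(T)=\phi_{C_1}\phi_{C_2}\cdots\phi_{C_{c-1}}(C_c).$$

For $X\subseteq[n]$, put $N_X(p)=|X\cap(p,n]|$. In (K2), a letter $p\in C$ is matched exactly when the letters $\ge p$ of $D$ outnumber the matched letters $>p$ of $C$. Hence
$$N_{\phi_C(D)}(p-1)=\min\big(N_{\phi_C(D)}(p)+\mathbf 1[p\in C],\ N_D(p-1)\big).$$
Solving this recursion gives
$$N_{\phi_C(D)}(p)=\min_{p\le p'\le n}\big(|C\cap(p,p']|+N_D(p')\big).\tag{4}$$

### 2.2 Two recursions

Deleting the last column of $A$ removes the largest letters from $Q$ and undoes some insertions in $P$. We compute the effect of each operation on the left key.

**Lemma 5.** *Let $Q$ have shape $\lambda$ and entries in $[n]$. Let $Q^\circ$ be its subtableau of entries less than $n$. Fix $q<n$, and put $g(c)=|K_c(Q)\cap[q]|$ and $g^\circ(c)=|K_c(Q^\circ)\cap[q]|$. Then*
$$g(c)-\lambda'_c=\max_{1\le t\le c}\big(g^\circ(t)-\lambda'_t\big).$$

*Proof.* Let $C_1,C_2,\dots$ be the columns of $Q$, allowing empty ones. Iterating (4) gives
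$$\lambda'_c-g(c)=\min_{q=q_0\le\dots\le q_c=n}\ \sum_{t=1}^c|C_t\cap(q_{t-1},q_t]|=\min_{1\le t_{q+1}\le\dots\le t_n\le c}\ \sum_{j=q+1}^n\mathbf 1[j\in C_{t_j}].$$
Let $\beta$ be the shape of $Q^\circ$, and fix $t_n=t$. The last summand equals $\lambda'_t-\beta'_t$. By the same formula for $Q^\circ$, the minimum of the sum of the other terms is $\beta'_t-g^\circ(t)$. So $\lambda'_c-g(c)=\min_{t\le c}(\lambda'_t-g^\circ(t))$. ∎

The next lemma is related to Mason's skyline insertion [M]. We give a direct proof.

**Lemma 6.** *Suppose that row inserting a letter into $T'$ gives $T$, with the new box in column $c$. Then $K_t(T')=K_t(T)$ for $t\ne c$. The set $K_c(T')$ is obtained from $K_c(T)$ by deleting the least element of $K_c(T)\setminus K_{c+1}(T)$.*

*Proof.* Let $\lambda$ be the shape of $T$ and put $i=\lambda'_c$, so that the new box is $(i,c)$.

*The case $t\ne c$.* We may assume $t\le\lambda_1$. Choose a frank factorization $D_1\cdots D_{\lambda_1}$ of $T$ whose first factor has length $\lambda'_t$ and whose last factor has length $i$.

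Inserting a column word adds boxes in distinct rows, from top to bottom. Thus $D_j$ adds at most $\min(k,|D_j|)$ boxes to the first $k$ rows. Since
$$\sum_j\min(k,|D_j|)=\lambda_1+\dots+\lambda_k,$$
all these bounds are attained. So $D_j$ adds one box to each of the rows $1,\dots,|D_j|$.

In particular, the last letter of the word creates the box $(i,c)$. Insertion can be reversed once the new box is known, so deleting that letter leaves a word for $T'$. This word is a frank factorization of $T'$ with first factor $D_1$. Hence $K_t(T')=D_1=K_t(T)$.

*The case $t=c$.* Let $C$ and $E$ be columns $c$ and $c+1$ of $T$. Write $C(k)$ and $E(k)$ for their entries in row $k$, with $E(k)=\infty$ for $k>|E|$. Note that $|E|<i$. Let $j$ be the largest index in $[2,i]$ with $E(j-1)<C(j)$, or $j=1$ if there is none.

Reverse bumping from $(i,c)$ moves $C(i),\dots,C(j+1)$ up one row inside column $c$. Then $C(j)$ leaves the column, and the rest of the bumping path lies to its right. So columns $1,\dots,c-1$ are unchanged, and column $c$ becomes $C'=C\setminus\{C(j)\}$.

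Put $D=\phi_C(E)$. For $j\le k\le|E|$ we have $E(k)\ge C(k+1)$. By downward induction on $k$, each such $E(k)$ is matched with a letter $\ge C(k+1)$. The letters $E(1),\dots,E(j-1)$ are smaller than $C(j)$, so they are matched with $C(1),\dots,C(j-1)$. Thus $C(j)=\min(C\setminus D)$. Equivalently,
$$N_{C'}=\min(N_C,\ N_D+h),\qquad h=\lambda'_c-\lambda'_{c+1}-1.$$

As an operator on the function $N_D$, the right side of (4) commutes with pointwise minima and with adding constants. Applying it for columns $c-1,\dots,1$ therefore gives
$$N_{K_c(T')}=\min\big(N_{K_c(T)},\ N_{K_{c+1}(T)}+h\big).$$
Since $|K_c(T)\setminus K_{c+1}(T)|=h+1$, this is the assertion. ∎

### 2.3 The induction

We prove (1) by induction on $n-q$. Put $f(c)=\mu[p,c]$ and $g(c)=\nu[q,c]$. The function $f$ is weakly decreasing.

Suppose $q=n$. Then $g(c)=\lambda'_c$, so the right side of (1) is $f(1)$. This is the number of rows of the subtableau of $P$ with entries $\le p$. That subtableau is the insertion tableau of the first $p$ rows of $A$. Schensted's theorem gives $f(1)=r_A(p,n)$.

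Suppose $q<n$. Delete the last column of $A$, which does not change $r_A(p,q)$. Let $P^\circ,Q^\circ$ be the new tableaux, let $\beta$ be their shape, and define $f^\circ,g^\circ$ accordingly. Put $\theta_c=\lambda'_c-\beta'_c\in\{0,1\}$.

We obtain $P^\circ$ from $P$ by reverse bumping the boxes of the horizontal strip $\lambda/\beta$, from right to left. By Lemma 6,
$$f^\circ(c)=\begin{cases}f(c)&\text{if }\theta_c=0,\\ \max\big(f(c)-1,\ f^\circ(c+1)\big)&\text{if }\theta_c=1.\end{cases}$$
As $f^\circ$ is weakly decreasing, both cases read $f^\circ(c)=\max(f(c)-\theta_c,\,f^\circ(c+1))$. Hence
$$f^\circ(t)=\max_{c\ge t}\big(f(c)-\theta_c\big).$$
The function $g^\circ(t)-\beta'_t=-N_{K_t(Q^\circ)}(q)$ is weakly increasing in $t$. Therefore
$$\max_t\big(f^\circ(t)+g^\circ(t)-\beta'_t\big)=\max_{t\le c}\big(f(c)-\theta_c+g^\circ(t)-\beta'_t\big)=\max_c\big(f(c)+g^\circ(c)-\lambda'_c\big).$$
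On the other hand, Lemma 5 and the monotonicity of $f$ give
$$\max_c\big(f(c)+g(c)-\lambda'_c\big)=\max_{t\le c}\big(f(c)+g^\circ(t)-\lambda'_t\big)=\max_t\big(f(t)+g^\circ(t)-\lambda'_t\big).$$
The two final expressions agree. So the deletion does not change the right side of (1) either, and (1) follows.

For (2), rotate $A$ by $180^\circ$. This replaces $P$ and $Q$ by their evacuations [F, §A.1]. Reversing a frank factorization of $T$ and complementing its letters gives a frank factorization of the evacuation of $T$. So the left key of the evacuation has content $k_+(T)$ reversed. Formula (1) for the rotated matrix now gives
$$s_A(p,q)=\max_c\big((\lambda'_c-\hat\mu[p,c])+(\lambda'_c-\hat\nu[q,c])-\lambda'_c\big),$$
which is (2). ∎

## 3. Proof of Theorem 2

The function $r_A$ is determined by the support by definition, and by the left keys by Theorem 1. This gives one direction. Conversely, let $\Phi$ be determined by the support and also by the left keys. We show that $\Phi(A)$ depends only on $r_A$.

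*Step 1: a matrix with prescribed keys.* For sets $K\subseteq[m]$ and $L\subseteq[n]$ of equal size, let $E(K,L)$ be the indicator matrix of the antidiagonal with row set $K$ and column set $L$. Given two keys of shape $\lambda$, with columns $K_c$ and $L_c$, put
$$E=\sum_cE(K_c,L_c).$$
Let $\sigma$ be the RSK shape of $E$. The word of $E$ is a disjoint union of strictly decreasing subwords of lengths $\lambda'_c$. Greene's theorem gives $\sigma'\trianglerighteq\lambda'$ in dominance order. The content of the word is a rearrangement of $\lambda$, so also $\sigma\trianglerighteq\lambda$. Hence $\sigma=\lambda$.

A tableau whose content is a rearrangement of its shape is the key of that content. So the RSK tableaux of $E$ are the two given keys, and each is its own left key.

*Step 2: reweighting the support.* Let $d=r_A(m,n)$. For $1\le k\le d$, let $j_k$ be the least $q$ with $r_A(m,q)=k$. By Schensted's theorem, $j_1<\dots<j_d$ is the first column of $Q$.

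Replace every nonzero entry in column $j$ of $A$ by $M^{n-j}$, where $M=mn+1$. This changes neither $\Phi(A)$ nor $r_A$. From now on, $P$ and $Q$ are the tableaux of the new matrix.

Fix $k$ and put $c=M^{n-j_k}$. The word of the first $j_k$ columns has $c$ disjoint strictly decreasing subwords of length $k$, and none of greater length. By Greene's theorem, column $c$ of $Q$ contains exactly $k$ entries $\le j_k$. All entries in row $k+1$ of $Q$ exceed $j_k$, and $Q$ has at most $mnM^{n-j_k-1}<c$ such entries. So column $c$ of $Q$ has length exactly $k$.

By (K2), $K_c(Q)$ is then a $k$-subset of the first column with all elements $\le j_k$. It must equal $L^{(k)}=\{j_1,\dots,j_k\}$.

Thus every length $1,\dots,d$ occurs among the columns. Let $K^{(k)}$ be the column of length $k$ in the left key of $P$, with $K^{(0)}=\emptyset$. These sets are nested, so Theorem 1 gives
$$r_A(p,j_k)=\max_{0\le l\le d}\big(|K^{(l)}\cap[p]|+\min(k,l)-l\big)=|K^{(k)}\cap[p]|.$$
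Hence $r_A$ determines all the sets $K^{(k)}$ and $L^{(k)}$.

By Step 1, $A$ has the same left keys as a matrix whose support is that of $\sum_{k=1}^dE(K^{(k)},L^{(k)})$. Therefore
$$\Phi(A)=\Phi\Big(\sum_{k=1}^dE(K^{(k)},L^{(k)})\Big),$$
which depends only on $r_A$. ∎

## 4. Proof of Theorem 3

### 4.1 Solving the rank inequalities

**Lemma 7.** *Let $\mu\in\mathbb N^m$ and $\nu\in\mathbb N^n$ be rearrangements of $\lambda$.*

1. *If $\mu$ is admissible, then (3) defines a vector $w\star\mu$, and $w\star\mu=\operatorname{col}Z$ for a unique $Z\in\mathcal Z_w(\lambda)$.*
2. *$R_{\mu,\nu}\le\rho_w$ if and only if $\mu$ is admissible and $\nu\ge w\star\mu$.*
3. *If $Z\in\mathcal Z_w(\lambda)$, then $\operatorname{row}Z$ is admissible and $w\star\operatorname{row}Z=\operatorname{col}Z$.*
4. *$R_{\mu,\nu}\le\rho_w$ if and only if some $Z\in\mathcal Z_w(\lambda)$ has $\mu\ge\operatorname{row}Z$ and $\nu\ge\operatorname{col}Z$.*

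*Proof.* For $K\subseteq[m]$, put
$$h_K(q)=\min_{0\le p\le m}\big(\rho_w(p,q)+|K\cap(p,m]|\big),$$
and let $\pi_K(q)$ be the least minimizer $p$. We have $h_K(0)=0$ and $h_K(n)\le|K|$. Equality holds in the latter exactly when $|K\cap[p]|\le\rho_w(p,n)$ for all $p$. With $K_c=\{i:\mu_i\ge c\}$, the right side of (3) is $h_{K_c}(q)$.

*Part 1.* If $w$ has a rook $(i,q)$, then passing from $q-1$ to $q$ adds $\mathbf 1[p\ge i]$ to the function being minimized. Otherwise it adds nothing. So $h_K(q)$ is the number of rooks in columns $\le q$ that belong to
$$I(K)=\{(i,j)\in w:\ i\le\pi_K(j-1)\}.$$

Adding a weakly increasing function of $p$ cannot increase the least minimizer. Hence $\pi_K(q)$ is weakly decreasing in $q$, and $\pi_K\le\pi_{K'}$ whenever $K\subseteq K'$. It follows that $I(K)$ contains every rook northwest of one of its members, and that $I(K)\subseteq I(K')$.

Admissibility gives $|I(K_c)|=h_{K_c}(n)=\lambda'_c$. So the sum $Z$ of the indicator matrices of the sets $I(K_c)$ lies in $\mathcal Z_w(\lambda)$, and $(\operatorname{col}Z)[q,c]=h_{K_c}(q)$. It is unique because a matrix supported on $w$ is determined by its column sums.

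*Part 2.* The inequality $R_{\mu,\nu}\le\rho_w$ says that $\nu[q,c]\le h_{K_c}(q)$ for all $q,c$. The inequalities with $q=n$ express admissibility. Given admissibility, the whole system says $\nu\ge w\star\mu$.

*Part 3.* Fix $c$. Let $I$ be the set of rooks where $Z\ge c$, with row set $K$ and column set $L$. Splitting the rooks of $I$ according to whether their row is $\le p$ gives
$$|L\cap[q]|\le\rho_w(p,q)+|K\cap(p,m]|.$$
Now let $p$ be the largest row of a rook of $I$ in a column $>q$, or $p=0$ if there is none. Then every rook of $w$ in $[p]\times[q]$ belongs to $I$. Also, every rook of $I$ below row $p$ lies in a column $\le q$. So equality holds for this $p$, and $h_K(q)=|L\cap[q]|$. Both assertions follow.

*Part 4.* Parts 2 and 3, applied to $w$ and to its transpose, show that for $Z\in\mathcal Z_w(\lambda)$,
$$R_{\operatorname{row}Z,\nu}\le\rho_w\iff\nu\ge\operatorname{col}Z,\qquad R_{\mu,\operatorname{col}Z}\le\rho_w\iff\mu\ge\operatorname{row}Z.\tag{5}$$
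The function $R_{\mu,\nu}$ weakly decreases when $\mu$ or $\nu$ increases, which gives the "if" direction.

Conversely, suppose $R_{\mu,\nu}\le\rho_w$, and take $Z$ from Part 1. Part 2 gives $\nu\ge\operatorname{col}Z$ and $R_{\mu,\operatorname{col}Z}\le\rho_w$. Then (5) gives $\mu\ge\operatorname{row}Z$. ∎

### 4.2 Parts (a) and (b)

Part (a) is Theorem 1 combined with Lemma 7(2). Taking weights gives the first expansion in (b).

For the second, let $\alpha_Z$ be the sum of the $a^\mu$ over admissible $\mu$ with $w\star\mu=\operatorname{col}Z$. Then
$$\mathcal H_w=\sum_\lambda\sum_{Z\in\mathcal Z_w(\lambda)}\alpha_Z(x)\,\kappa^{\operatorname{col}Z}(y).$$
Applying both equivalences in (5) to $R_{\operatorname{row}Z',\operatorname{col}Z}$ shows that $Z\le Z'$ if and only if $\operatorname{col}Z\ge\operatorname{col}Z'$. By (5) and Lemma 7(2), $\mu\ge\operatorname{row}Z$ if and only if $\mu$ is admissible and $\operatorname{col}Z\ge w\star\mu$. Together these give
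$$\kappa^{\operatorname{row}Z}=\sum_{Z'\ge Z}\alpha_{Z'}.$$
Möbius inversion completes the proof of (b).

### 4.3 Part (c)

We use two standard facts.

* There is a decomposition $S^d(\mathbb C^m\otimes\mathbb C^n)=\bigoplus_\lambda V^m_\lambda\otimes V^n_\lambda$. The product of leading principal minors $\prod_c\det(z_{ij})_{i,j\le\lambda'_c}$ lies in the summand of the polynomial ring dual to $V^m_\lambda\otimes V^n_\lambda$.
* The module $V^m_\lambda$ has a basis indexed by tableaux in which each $D^\mu$ is spanned by the elements with $k_-(T)\ge\mu$ [Ka, LS].

The dual of $\mathbb C[X_w]_d$ is the span $S\subseteq S^d(\mathbb C^m\otimes\mathbb C^n)$ of the powers $M^d$ with $M\in X_w$. Filter it by
$$F_\lambda=S\cap\bigoplus_{\sigma\ge_{\rm lex}\lambda}V^m_\sigma\otimes V^n_\sigma .$$
The quotient at $\lambda$ is the projection $G_\lambda$ of $F_\lambda$ to $V^m_\lambda\otimes V^n_\lambda$.

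Let $Z\in\mathcal Z_w(\lambda)$. Every matrix supported on $w$ lies in $X_w$, so the monomial $e^Z=\prod(e_i\otimes e_j)^{Z_{ij}}$ lies in $S$. Its weight $(\operatorname{row}Z,\operatorname{col}Z)$ occurs only in summands with $\sigma\trianglerighteq\lambda$. Hence $e^Z\in F_\lambda$.

The $\lambda$-component of $e^Z$ is nonzero. Indeed, permuting rows and columns preserves each summand and turns $Z$ into $\operatorname{diag}(\lambda)$. The corresponding monomial pairs nontrivially with the product of minors above. So this component is a tensor product of extremal vectors, and
$$G_\lambda\supseteq\sum_{Z\in\mathcal Z_w(\lambda)}D^{\operatorname{row}Z}\otimes D^{\operatorname{col}Z}.$$

By the second fact, Lemma 7(4) and Theorem 1, the dimension of the right side is the number of $A\in\mathcal M_w$ with RSK shape $\lambda$. By the Knutson–Miller basis theorem, these numbers sum to $\dim S$. So every inclusion is an equality. ∎

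### 4.4 Last passage percolation

Let $x_i,y_j\in[0,1)$, and let the $A_{ij}$ be independent with $\mathbb P(A_{ij}=k)=(1-x_iy_j)(x_iy_j)^k$. Let $G$ be the largest weight of a path from $(1,1)$ to $(m,n)$ with down and right steps.

**Corollary 8.** *The pair $(G,r_A)$ has the same law as $(\max_i\mu_i,\ R_{\mu,\nu})$, where a pair $(\mu,\nu)$ of rearrangements of a common partition has probability $a^\mu(x)a^\nu(y)\prod_{i,j}(1-x_iy_j)$. In particular, for every $w$,*
$$\mathbb P(G=k\mid r_A\le\rho_w)=\frac1{\mathcal H_w(x,y)}\sum_{\substack{\mu\text{ admissible}\\ \max_i\mu_i=k}}a^\mu(x)\,\kappa^{w\star\mu}(y).$$

*Proof.* A matrix with tableaux $P,Q$ has probability $x^Py^Q\prod_{i,j}(1-x_iy_j)$, and $G=\lambda_1$ by Schensted's theorem. Apply Theorems 1 and 3(a). ∎

For a Ferrers shape, the conditioning sets the weights outside the shape to zero and leaves the others independent. This gives the models of [AGL, §4].

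## 5. Proof of Theorem 4

### 5.1 Reduction to double cosets

Divide $[N]$ into consecutive blocks of size one or two, and consider the Ferrers shape
$$D=\{(i,j)\in[N]^2:i+j\ge N+1\}\ \cup\ \{(i,N-i):\{i,i+1\}\text{ is a block}\}.$$
After reversing the columns, the matrices supported on $D$ are the block lower triangular matrices. So the rooks of $w$ are $(i,N+1-\tau(i))$, where $\tau$ reverses each block.

One rook is northwest of another only when their rows form a block. Hence $\mathcal Z_w(\lambda)$ is the Bruhat poset of rearrangements of $\lambda$ that weakly decrease on each block. This is the poset $\mathsf{DL}(\lambda)$ of [KhM] for a parabolic subalgebra.

Suppose that $\lambda$ has $N$ parts, each of multiplicity at most two. In an $N\times N$ permutation matrix, *pair* two rows if they form a block, and pair columns $j,j+1$ if $\lambda_j=\lambda_{j+1}$. The orbits under swapping paired rows and swapping paired columns are parabolic double cosets in $S_N$. A permutation is minimal in its double coset exactly when, for every pair of rows and every pair of columns, its two points there lie northwest and southeast of each other.

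Send a permutation to the vector whose $i$-th entry is $\lambda_j$ when its point in row $i$ lies in column $j$. By the tableau criterion [BB, §2.6], this identifies the Bruhat poset of minimal permutations with $\mathcal Z_w(\lambda)$.

We use three standard facts about the Bruhat order on $S_N$.

* We have $u\le v$ if and only if $\rho_u\ge\rho_v$ [BB, §2.1].
* The map $\psi$ sending a permutation to the minimum of its double coset is order preserving, and $\psi(z)\le z$. Indeed, $\psi$ is the composite of the two one-sided parabolic projections [BB, §2.5].
* If $u<v$ and $\ell=\ell(v)-\ell(u)\ge2$, the order complex of the open interval $(u,v)$ is a sphere of dimension $\ell-2$. This is a theorem of Björner and Wachs; see [BB, §2.7].

### 5.2 The construction

Let $\Delta$ have vertex set $[s]$ and facets $F_1,\dots,F_t$. Put $\mathcal E=\{(i,j):i\in F_j\}$.

We describe permutations by point sets in $\mathbb R^2$, where the first coordinate orders the rows and the second orders the columns. Fix $\varepsilon=1/4$ and distinct numbers $\delta_{ij}\in(1/4,1/2)$ for $(i,j)\in\mathcal E$. Consider the rectangles
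$$\begin{aligned}
\mathsf H_i&=[i-\varepsilon,i+\varepsilon)\times[-i,\ t+1+i) &&(i\in[s]),\\
\mathsf V_j&=[-j,\ s+1+j)\times[j-\varepsilon,j+\varepsilon) &&(j\in[t]),\\
\mathsf S_{ij}&=[i-\delta_{ij},i+\delta_{ij})\times[j-\delta_{ij},j+\delta_{ij}) &&((i,j)\in\mathcal E),
\end{aligned}$$
together with $\Omega=[-L,L)^2$, where $L=s+t+2$. The square $\Omega$ contains all the other rectangles.

Let $u$ consist of the northwest and southeast corners of all these rectangles. No two of these points share a row or a column, so $u$ is a permutation of size $N=2(s+t+|\mathcal E|+1)$.

The rows $i\pm\varepsilon$ are adjacent, and so are the columns $j\pm\varepsilon$. Pair exactly these, and choose the blocks and $\lambda$ accordingly.

To *flip* a rectangle is to replace its two chosen corners by the other two. A flip subtracts the indicator function of that half-open rectangle from the rank function
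$$(\xi,\eta)\mapsto\#\{\text{points in }(-\infty,\xi]\times(-\infty,\eta]\}.$$
Let $v$ be obtained from $u$ by flipping $\Omega$ and all the $\mathsf S_{ij}$. Then $u<v$, and both are minimal in their double cosets. Each flip is a transposition, so $\ell=\ell(v)-\ell(u)$ satisfies
$$\ell\equiv|\mathcal E|+1\pmod 2.$$
Let $\mathcal I$ be the open interval between $u$ and $v$ in the poset of minimal permutations.

The double coset of $u$ consists of the permutations $u_{I,J}$, for $I\subseteq[s]$ and $J\subseteq[t]$, obtained by flipping the $\mathsf H_i$ with $i\in I$ and the $\mathsf V_j$ with $j\in J$. Their Bruhat order is inclusion of the pairs $(I,J)$. Moreover,
$$u_{I,J}\le v\iff\sum_{i\in I}\mathbf 1_{\mathsf H_i}+\sum_{j\in J}\mathbf 1_{\mathsf V_j}\le\mathbf 1_\Omega+\sum_{(i,j)\in\mathcal E}\mathbf 1_{\mathsf S_{ij}}\iff I\times J\subseteq\mathcal E.\tag{6}$$
For the last equivalence, note that the left sum is supported in $\Omega$. It equals $2$ on the squares $\mathsf H_i\cap\mathsf V_j$ with $(i,j)\in I\times J$, and is at most $1$ elsewhere. Such a square lies in $\mathsf S_{ij}$ if $(i,j)\in\mathcal E$, and meets none of the squares $\mathsf S_{i'j'}$ otherwise.

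### 5.3 The homology

Let $\Gamma$ be the simplicial complex on $[s]\sqcup[t]$ whose faces are the sets $I\sqcup J$ with $I\times J\subseteq\mathcal E$. We first compare $\Gamma$ with $\Delta$. This step is the known suspension construction for independence complexes of bipartite graphs [NR, J].

The complex $\Gamma$ is the union of the full simplex on $[s]$ and the subcomplex $\Gamma'$ formed by the closed stars of the vertices $j\in[t]$. Any intersection of these stars is a cone, with any of the corresponding vertices $j$ as apex. So $\Gamma'$ is contractible by the nerve lemma. Its intersection with the simplex on $[s]$ is $\Delta$. The Mayer–Vietoris sequence gives
$$\widetilde H^k(\Gamma)\cong\widetilde H^{k-1}(\Delta).$$

Now split the full open Bruhat interval $(u,v)\subseteq S_N$ into
$$Y_0=\{z:\psi(z)=u\}\qquad\text{and}\qquad Y_1=\{z:\psi(z)\ne u\}.$$
By (6), $Y_0$ is the poset of nonempty faces of $\Gamma$. The set $Y_1$ is nonempty, as it contains the permutation obtained by flipping only $\Omega$.

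For $z\in Y_1$ we have $u<\psi(z)\le z<v$. So $\psi$ is an order-preserving retraction of $Y_1$ onto $\mathcal I$ with $\psi\le\mathrm{id}$. It is therefore a homotopy equivalence.

The order complexes of $Y_0$ and $Y_1$ are complementary induced subcomplexes of a triangulated $(\ell-2)$-sphere. Alexander duality gives
$$\widetilde H_k(\mathcal I)\cong\widetilde H_k(Y_1)\cong\widetilde H^{\,\ell-3-k}(\Gamma)\cong\widetilde H^{\,\ell-4-k}(\Delta).$$
This proves the first assertion, with $e=\ell-4$.

### 5.4 Coefficients and shellability

By Hall's theorem, the Möbius function is the reduced Euler characteristic of the open interval. Hence, in $\mathcal Z_w(\lambda)$,
$$\operatorname{Mob}(u,v)=(-1)^\ell\,\widetilde\chi(\Delta).$$
If $\Delta$ consists of $k$ isolated points, this equals $(-1)^{k+1}(k-1)$.

To reverse the sign, add one more rectangle strictly southeast of $\Omega$, and flip it in $v$. This changes the parity of $\ell$ and leaves the rest of the argument intact. Thus every integer is a value of the Möbius function. By Theorem 3(b), these values are coefficients of the kernel in the basis $\kappa^\mu(x)\kappa^\nu(y)$.

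For $k=3$ we get $N=20$, and the added cells are $(6,14)$, $(10,10)$ and $(14,6)$. With the blocks of size two shown in brackets, the two rearrangements are
$$\begin{aligned}
\operatorname{row}Z&=(17,6,9,12,13,[14,4],11,10,[15,3],8,7,[16,2],5,12,9,6,1),\\
\operatorname{row}Z'&=(1,6,9,12,11,[14,4],13,8,[15,3],10,5,[16,2],7,12,9,6,17),
\end{aligned}$$
and $\operatorname{Mob}(Z,Z')=2$.

Finally, let $\Delta$ triangulate the real projective plane. Then the homology of $\mathcal I$ has $2$-torsion. Open intervals of a shellable poset, pure or not, are shellable and so have torsion-free homology [BW]. Hence this poset $\mathsf{DL}(\lambda)$ is not shellable. ∎
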